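\documentclass{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Nontriviality for almost alternating links]{A short proof that almost alternating links have nontrivial Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lowrance and Spyropoulos proved that a link that is almost alternating or of Turaev genus one never has the Jones polynomial of an unlink, even up to a power of $t$. We give a short proof. We read two coefficients directly from the Kauffman state sum and show that if the second vanishes, then a checkerboard graph is bipartite. This determines the writhe and rules out a trivial polynomial. We also recover their theorem on the signs of the first two or last two coefficients.
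\end{abstract}

\maketitle

\section{Introduction}

A link is {\em alternating} if it can be drawn so that overcrossings and undercrossings take turns along every component. A diagram that becomes alternating when a single crossing, the {\em dealternator}, is switched is an {\em almost alternating diagram}. Following Adams et al.\ \cite{Adams}, a non-alternating link with such a diagram is an {\em almost alternating link}.

A second measure of distance from the alternating links comes from work of Turaev \cite{Turaev}. If a diagram $D$ has $c(D)$ crossings and $k(D)$ connected components, and its all-$A$ and all-$B$ states have $s_A(D)$ and $s_B(D)$ circles, set
$$g_T(D)=\frac12\left(2k(D)+c(D)-s_A(D)-s_B(D)\right).$$
The least value of $g_T(D)$ over the diagrams of a link is its {\em Turaev genus}, and it vanishes exactly for alternating links.

Jones asked whether his polynomial $V_L(t)$ \cite{Jones} distinguishes every nontrivial knot from the unknot. The analogous question for links has a negative answer \cite{EKT}. The polynomial does detect unlinks among alternating links, by work of Kauffman \cite{Kauffman}, Murasugi \cite{Murasugi}, and Thistlethwaite \cite{Thistlethwaite}, and among semi-adequate links, by work of Stoimenow \cite{Stoimenow:Semi}. Our purpose is to give a short proof of the following theorem of Lowrance and Spyropoulos \cite[Theorem 1.1]{LS}.

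\begin{theorem}
\label{theorem:Main}
If a link $L$ with $\ell\geq 1$ components is almost alternating or has Turaev genus one, then there is no integer $k$ for which
$$V_L(t)=t^k\left(-t^{\frac12}-t^{-\frac12}\right)^{\ell-1}.$$
\end{theorem}

The proof in \cite{LS} computes two potential coefficients at each end of $V_L(t)$ from the three-coefficient formulas of Dasbach and Lin \cite{DasLin}. Seven infinite families of diagrams escape these computations. Each family is simplified by its own isotopy, and three of them then require Stoimenow's theorem. The assertion for almost alternating knots also appears in a preprint of Nicholson \cite[Corollary 4.15]{Nicholson}, in a study of the extreme coefficients of the Kauffman bracket. For a prime almost alternating diagram of a non-alternating link those coefficients vanish \cite[Theorem 3.1]{LS}, and we work with the terms that follow them.

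Our proof uses one end of the polynomial and has no exceptional families. After a reduction, the polynomial begins $1-(\beta_1-Q)t$ up to a unit, where $\beta_1$ is the dimension of the cycle space of a graph and $Q$ counts its $4$-cycles through the dealternator. These $4$-cycles are linearly independent. A trivial polynomial forces them to be a basis, and so the graph is bipartite. Then all crossings but one are positive, and the lowest exponent of $V_L(t)$ is too large for the polynomial to be trivial.

Several ingredients have earlier sources, although we prove them here. The reduction is essentially that of Dasbach and Lowrance \cite{DasLow:Jones, DasLow:Kh}, and moves of the same kind appear in work of Tsukamoto \cite{Tsukamoto}. The two coefficients and the inequality $Q\leq\beta_1$ are special cases of \cite[Theorem 3.1 and Lemma 3.4]{LS}. Passing from a vanishing second coefficient to a bipartite graph, and then to an orientation, is Stoimenow's idea in the semi-adequate setting \cite{Stoimenow:Semi}, where the graph is a tree. He also studied the lowest exponent for diagrams with one negative crossing \cite{Stoimenow:Positive}. What we add is a direct computation of the two coefficients and the observation that $Q=\beta_1$ forces a bipartite graph. As in \cite{LS}, Turaev genus one links are reduced to almost alternating links by a theorem of Armond and Lowrance \cite{ArmLow}. Otherwise, Theorem \ref{theorem:Main} needs only textbook facts.

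The same computation recovers the sign theorem \cite[Theorem 1.2]{LS}.

\begin{theorem}
\label{theorem:Sign}
Let $L$ be a non-split link that is almost alternating or has Turaev genus one, and write $V_L(t)=t^k(a_0+a_1t+\cdots+a_dt^d)$ with $a_0a_d\neq 0$. Then $|a_0|=1$ and $a_0a_1\leq 0$, or else $|a_d|=1$ and $a_{d-1}a_d\leq 0$.
\end{theorem}

Section \ref{section:Background} fixes conventions for the Kauffman bracket and checkerboard graphs. Section \ref{section:Formula} contains the coefficient formula, the reduction, and the proof of Theorem \ref{theorem:Sign}. In Section \ref{section:Nontrivial}, we prove Theorem \ref{theorem:Main} without using Theorem \ref{theorem:Sign}.

\section{The Jones polynomial and checkerboard graphs}
\label{section:Background}

In this section, we collect the standard facts that we need; see \cite{Jones, Kauffman, Lickorish}.

A {\em state} $s$ of a diagram $D\subset S^2$ is a choice of the $A$- or $B$-resolution at each crossing. Suppose that $s$ has $a(s)$ resolutions of the first kind, $b(s)$ of the second, and $|s|$ circles. Put $t=A^{-4}$ and $\delta=-A^2-A^{-2}=-A^2(1+t)$. The Kauffman bracket and the Jones polynomial are
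\begin{equation}
\label{equation:StateSum}
\langle D\rangle=\sum_s A^{a(s)-b(s)}\delta^{|s|-1}
\qquad\text{and}\qquad
V_L(t)=(-A^3)^{-w(D)}\langle D\rangle,
\end{equation}
where $w(D)$ is the writhe. A crossing is positive exactly when its oriented resolution is its $A$-resolution.

For a link $L$ with $\ell$ components, $V_L(t)$ lies in $t^{(\ell-1)/2}\mathbb{Z}[t^{\pm1}]$. Taking the mirror image replaces $t$ by $t^{-1}$. Reorienting components or performing a Conway mutation changes $V_L(t)$ by at most a power of $t$. The polynomial is multiplicative under connected sum, and under split union up to a factor of $\delta$. Finally,
\begin{equation}
\label{equation:Values}
V_L(1)=(-2)^{\ell-1},\qquad\text{and}\qquad V_L'(1)=0~\text{if $L$ is a knot}.
\end{equation}

Shade the regions of a connected diagram $D$ in checkerboard fashion. The {\em checkerboard graph} $G$ is the connected plane graph with a vertex in each shaded region and an edge through each crossing. An edge is an {\em $A$-edge} if the $A$-resolution separates the two shaded corners at its crossing, and a {\em $B$-edge} if the $B$-resolution does. The diagram is alternating exactly when all edges have the same type. The opposite shading gives the dual graph $\overline{G}$. Dualizing reverses the type of every edge, and so does taking the mirror image.

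A connected diagram is {\em prime} if it is not a connected sum of two diagrams that both have crossings. If $D$ is prime and has at least two crossings, then $G$ and $\overline{G}$ have no loops, bridges, or cut vertices. Split unions and connected sums of alternating links are alternating.

The following moves on a checkerboard graph preserve the link, and they preserve the types of all edges that they do not create or remove.
\begin{itemize}
\item[(F)] Suppose that a subgraph $X$ is enclosed by a simple closed curve meeting the graph only in two vertices, and that $X$ is in series or in parallel with an edge $g$. A flype turns $X$ over and moves $g$ to its other side.
\item[(R2)] If an $A$-edge and a $B$-edge form a $2$-cycle, then both crossings can be removed. A flype moves one edge past whatever the cycle encloses, and a Reidemeister 2 move cancels the pair.
\item[(R3)] Suppose that a vertex $v$ has degree three, with a $B$-edge $vu$ and $A$-edges $vw$ and $vz$. A Reidemeister 3 move replaces $v$ and its edges by $B$-edges $uw$ and $uz$ and an $A$-edge $wz$, which is a loop if $w=z$.
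\end{itemize}

\section{A formula for two coefficients}
\label{section:Formula}

In this section, we compute two coefficients of the Kauffman bracket for a class of almost alternating diagrams, and we show that this class suffices.

Call a connected diagram {\em admissible} if it has a loopless checkerboard graph $G$ with exactly one $B$-edge $e$, where $e$ lies on a cycle and every cycle through $e$ has length at least four. For such a diagram, let $c$ be the number of crossings and $n$ the number of vertices of $G$. Let $G'$ be the simple graph obtained by replacing each class of parallel edges of $G$ with one edge. Write $m$ for the number of edges of $G'$, write $\beta_1=m-n+1$ for its circuit rank, and write $Q$ for the number of $4$-cycles of $G'$ that contain $e$.

\begin{theorem}
\label{theorem:Formula}
If $D$ is admissible, then $\langle D\rangle=(-1)^{n-1}A^{c+2n-8}\,p(t)$, where $p(t)\in\mathbb{Z}[t]$ and
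$$p(t)\equiv 1-(\beta_1-Q)t \pmod{t^2}.$$
\end{theorem}

\begin{proof}
Let $S$ be a set of $A$-edges, and let $r$ be the number of edges in a maximal forest contained in $S$. Call $S$ {\em connecting} if it contains a path between the ends of $e$. A connecting set has $r\geq 3$.

Consider the two states in which the $B$-resolved $A$-edges are exactly those in $S$. The one in which $e$ is $B$-resolved is the boundary of a regular neighborhood of the spanning subgraph with edge set $S$. By Euler's formula, it has $N=n+|S|-2r$ circles. Switching the resolution at $e$ adds $e$ to this subgraph, which gives $N+1$ circles if $S$ is connecting and $N-1$ circles otherwise. The two states therefore contribute
$$A^{c-1-2|S|}\,\delta^{N-1}\left(A^{-1}+A\delta^{\pm1}\right)$$
to $\langle D\rangle$, with the plus sign when $S$ is connecting. We have $A^{-1}+A\delta=-A^3$ and $A^{-1}+A\delta^{-1}=-A^{-3}\delta^{-1}$. Substituting $\delta=-A^2(1+t)$ and dividing by $(-1)^{n-1}A^{c+2n-8}$, we find that $S$ contributes to $p(t)$ the polynomial
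$$\begin{cases}
(-1)^{|S|}\,t^{r}(1+t)^{N-2}&\text{if $S$ is not connecting,}\\
-(-1)^{|S|}\,t^{r-2}(1+t)^{N-1}&\text{if $S$ is connecting.}
\end{cases}$$

Only three kinds of sets matter modulo $t^2$. In counting them, we use that the sum of $(-1)^{|S|}$ over the nonempty subsets of a nonempty set is $-1$.
\begin{itemize}
\item The only set with $r=0$ is the empty set, which contributes $1+(n-2)t$.
\item The sets with $r=1$ are the nonempty subsets of the $m-1$ parallel classes other than $\{e\}$. They contribute $-(m-1)t$ in total.
\item A connecting set with $r=3$ contains a path of length three between the ends of $e$. Its other edges have both ends on this path, and they are parallel to edges of the path because no shorter path exists. Such a set is thus specified by a $4$-cycle of $G'$ through $e$ and a nonempty subset of each of its three other parallel classes. These sets contribute $-(-1)^3Qt=Qt$ in total.
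\end{itemize}
The sum is $1-(m-n+1-Q)t$.
\end{proof}

\begin{example}
Let $G$ be a $4$-cycle whose sides are the $B$-edge $e$ and parallel classes of $3$, $3$, and $2$ $A$-edges. The diagram is a pretzel diagram of the $(3,4)$-torus knot, and $\beta_1=Q=1$. Theorem \ref{theorem:Formula} says that the second coefficient vanishes, in agreement with $V(t)=t^3+t^5-t^8$.
\end{example}

The next lemma is where we use that an almost alternating link is not alternating.

\begin{lemma}
\label{lemma:Reduction}
Every almost alternating link $L$ is obtained by connected sums and split unions with alternating links from a link $L_0$ such that $L_0$ or its mirror image has an admissible diagram.
\end{lemma}

\begin{proof}
We induct on the number of crossings of an almost alternating diagram $D$ of $L$. If $D$ is a split union or a connected sum, then the part without the dealternator is alternating. The part with the dealternator must represent a non-alternating link, since $L$ is non-alternating, and we may replace $D$ by that part. So assume that $D$ is prime. It has at least two crossings.

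Let $G$ be the checkerboard graph in which the dealternator $e$ is the only $B$-edge. Then $\overline{G}$ plays the same role for the mirror image of $D$. Neither graph has a loop, a bridge, or a cut vertex. The edge $e$ lies on no $2$-cycle of either graph, since (R2) would then produce an alternating diagram of $L$. Hence $D$ or its mirror image is admissible unless $e$ lies on a triangle in both $G$ and $\overline{G}$. In that case, we find an almost alternating diagram of $L$ with fewer crossings; see Figure \ref{figure:Reduction}.

The triangle in $\overline{G}$ is a closed curve $\gamma$ that crosses exactly three edges $e$, $f$, and $g$ of $G$. The triangle in $G$ crosses $\gamma$ an even number of times, so it contains exactly one of $f$ and $g$, say $f$. Write its sides as $e=uv$, $f=vw$, and $h=uw$. Let $X$ be the subgraph of $G$ on the same side of $\gamma$ as $v$, and let $v'$ be the end of $g$ in $X$.

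If $v'=v$, then $X$ is the single vertex $v$, because $v$ is not a cut vertex. Suppose that $v'\neq v$. No part of $X$ lies on the side of the path $e\cup f$ away from $g$, since it would be attached to the rest of $G$ at $v$ alone. Thus $\gamma$ can be pushed toward $X$ until it meets $G$ only in $v$ and $v'$. So $X$ is in series with $g$, and we use (F) to reverse their order.

In either case, $v$ now has degree three, with edges $e$, $f$, and $g=vz$. Apply (R3) at $v$, and then use (R2) to cancel the new $B$-edge $uw$ against $h$. The resulting diagram has two fewer crossings, and $uz$ is its only $B$-edge. This completes the induction.
\end{proof}

\begin{figure}[h]
$$\begin{tikzpicture}[thick, scale=.7, every node/.style={font=\small}]
\draw (0,1) -- (0,-1) -- (1,0);
\draw[dashed] (0,1) -- (1,0);
\draw (2.2,0) -- (3,0);
\draw[fill=black!15] (1.6,0) ellipse (.6 and .35);
\node at (1.6,0) {$X$};
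\foreach \x/\y in {0/1,0/-1,1/0,2.2/0,3/0} {\fill (\x,\y) circle (.08);}
\node[above] at (0,1) {$u$};
\node[below] at (0,-1) {$w$};
\node at (1.05,.5) {$v$};
\node at (2.3,.55) {$v'$};
\node at (.55,.8) {$e$};
\node at (.7,-.75) {$f$};
\node at (2.65,-.35) {$g$};
\node[left] at (0,0) {$h$};
\draw[->] (3.35,0) -- (4.15,0);
\node at (3.75,.45) {(F)};

\begin{scope}[xshift=4.6cm]
\draw (0,1) -- (0,-1) -- (1,0) -- (1.8,0);
\draw[dashed] (0,1) -- (1,0);
\draw[fill=black!15] (2.4,0) ellipse (.6 and .35);
\foreach \x/\y in {0/1,0/-1,1/0,1.8/0,3/0} {\fill (\x,\y) circle (.08);}
\node[above] at (0,1) {$u$};
\node[below] at (0,-1) {$w$};
\node at (1.05,.45) {$v$};
\node at (1.75,.45) {$z$};
\draw[->] (3.35,0) -- (4.15,0);
\node at (3.75,.45) {(R3)};
\end{scope}

\begin{scope}[xshift=9.2cm]
\draw (0,1) -- (0,-1) -- (1.2,0);
\draw[dashed] (0,1) -- (1.2,0);
\draw[dashed] (0,1) to[bend left=35] (0,-1);
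\draw[fill=black!15] (1.8,0) ellipse (.6 and .35);
\foreach \x/\y in {0/1,0/-1,1.2/0,2.4/0} {\fill (\x,\y) circle (.08);}
\node[above] at (0,1) {$u$};
\node[below] at (0,-1) {$w$};
\node at (1.2,.5) {$z$};
\draw[->] (2.75,0) -- (3.55,0);
\node at (3.15,.45) {(R2)};
\end{scope}

\begin{scope}[xshift=13.1cm]
\draw (0,-1) -- (1.2,0);
\draw[dashed] (0,1) -- (1.2,0);
\draw[fill=black!15] (1.8,0) ellipse (.6 and .35);
\foreach \x/\y in {0/1,0/-1,1.2/0,2.4/0} {\fill (\x,\y) circle (.08);}
\node[above] at (0,1) {$u$};
\node[below] at (0,-1) {$w$};
\node at (1.2,.5) {$z$};
\end{scope}
\end{tikzpicture}$$
\caption{Removing two crossings. The $B$-edges are dashed. The rest of $G$ is not drawn, and it meets $X$ at most in the right-hand vertex of the last three pictures.}
\label{figure:Reduction}
\end{figure}

We next compare the two terms in the second coefficient. The case of equality is the key to Theorem \ref{theorem:Main}.

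\begin{lemma}
\label{lemma:Bipartite}
If $D$ is admissible, then $Q\leq\beta_1$. If $Q=\beta_1$, then $G$ is bipartite.
\end{lemma}

\begin{proof}
A $4$-cycle of $G'$ through $e$ has exactly one edge disjoint from $e$. That edge determines the cycle, because no vertex is adjacent to both ends of $e$. Hence each of the $Q$ cycles has an edge that belongs to none of the others, and the cycles are linearly independent in $H_1(G';\mathbb{Z}/2)$. This space has dimension $\beta_1$, so $Q\leq\beta_1$. If equality holds, then every cycle of $G'$ is a sum modulo two of $4$-cycles and so has even length. Thus $G'$ is bipartite, and so is $G$.
\end{proof}

Links of Turaev genus one are handled by the following result \cite[Corollary 1.3]{ArmLow}.

\begin{theorem}[Armond, Lowrance]
\label{theorem:Mutant}
A link of Turaev genus one can be changed into an almost alternating link by a sequence of mutations.
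\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:Sign}]
Mutation preserves the double branched cover \cite{Viro}, and a link is split exactly when this cover has an $S^1\times S^2$ summand \cite[Proposition 5.1]{HeddenNi}. By Theorem \ref{theorem:Mutant}, we may therefore assume that $L$ is non-split and almost alternating. By Lemma \ref{lemma:Reduction}, after taking a mirror image if necessary, $L$ is a connected sum of non-split alternating links and a link $L_0$ with an admissible diagram.

Consider the polynomials $\pm t^a(1-bt+\cdots)$ with $b\geq 0$. They are closed under multiplication, and they include $V_{L_0}(t)$ by Theorem \ref{theorem:Formula} and Lemma \ref{lemma:Bipartite}. They also include the Jones polynomial of every non-split alternating link, whose extreme coefficients are $\pm1$ and whose coefficients weakly alternate in sign \cite{Thistlethwaite}. Hence they include $V_L(t)$.
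\end{proof}

\section{Non-triviality of the Jones polynomial}
\label{section:Nontrivial}

In this section, we locate the lowest term of the Jones polynomial when the checkerboard graph is bipartite, and we deduce Theorem \ref{theorem:Main}.

\begin{lemma}
\label{lemma:Degree}
Let $D$ be an admissible diagram of a knot $K$. If $G$ is bipartite, then the lowest exponent of $V_K(t)$ is $(c-n+1)/2$, which is positive.
\end{lemma}

\begin{proof}
Orient the boundaries of the shaded regions clockwise in one class of the bipartition and counterclockwise in the other. The two shaded corners at each crossing belong to different classes. So this orients $K$, and at every crossing the oriented resolution is the one that separates the shaded corners. Thus the $A$-edges are positive crossings, $e$ is a negative crossing, and $w(D)=c-2$. By Equation \eqref{equation:StateSum} and Theorem \ref{theorem:Formula},
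$$V_K(t)=\pm A^{-3(c-2)}A^{c+2n-8}\,p(t)=\pm t^{(c-n+1)/2}\,p(t),$$
where $p(0)=1$. Since $G$ is connected and contains a cycle, $c\geq n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Main}]
Call a polynomial {\em trivial} if it equals $\pm t^a(1+t)^j$ for some $a\in\frac12\mathbb{Z}$ and some integer $j\geq 0$. The polynomials in the statement of the theorem are trivial, and triviality of the Jones polynomial is unaffected by mirror images, reorientation, and mutation.

Suppose that $V_L(t)$ is trivial. By Theorem \ref{theorem:Mutant}, we may assume that $L$ is almost alternating. Let $L_0$ be as in Lemma \ref{lemma:Reduction}. Up to a power of $t^{1/2}$, the polynomial $V_{L_0}(t)$ divides $V_L(t)$ in $\mathbb{Z}[t^{\pm1}]$, and so it is trivial by unique factorization. After taking a mirror image if necessary, $L_0$ has an admissible diagram.

The polynomial $p(t)$ of Theorem \ref{theorem:Formula} now equals $(1+t)^j$ for some $j\geq 0$. Comparing coefficients of $t$ gives $j=Q-\beta_1$. Lemma \ref{lemma:Bipartite} then implies that $j=0$ and that $G$ is bipartite. Hence $V_{L_0}(t)=\pm t^a$. By Equation \eqref{equation:Values}, $L_0$ is a knot and $a=0$. This contradicts Lemma \ref{lemma:Degree}.
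\end{proof}

\end{document}
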